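\documentclass[aps,prc,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Counter-Factual Meaningfulness and All the Bell Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norsen has suggested, tentatively, that the CHSH inequality cannot be
derived without treating conjunctions of incompatible measurement
results as meaningful. We make the question precise and put it to every
Bell inequality at once. Does any inequality that quantum theory violates
follow from locality and determinism, if probabilities extend beyond
observable events only by negation and exclusive disjunction? We prove
that none does. For any finite number of parties and arbitrary families
of measurements, discrete or continuous, the quantum predictions have a
local deterministic model with a non-negative, countably additive
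probability on a Dynkin system. The constraints that survive are strictly
stronger than Local Orthogonality. Adding the EPR argument restores, in
Bell's original setting, just his 1964 inequalities.
\end{abstract}

\maketitle

\section{Introduction}

In a 2006 paper \cite{norsen}, Norsen asked whether the inequalities of
Bell \cite{bell} and CHSH \cite{chsh} depend on a premise he called
\emph{counter-factual meaningfulness} (CFM). Their derivations pass
through averages of products of results that could never be obtained
together. He argued that a theorist who finds such averages meaningless
can refuse the conclusion, unless the EPR argument \cite{epr} is brought
in first. He then confessed to doubting his own case.

Inspecting one derivation cannot settle this, since another derivation
might avoid the offending step, or another inequality might. To show that
a premise is needed, one has to exhibit a \emph{model} in which the other
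premises hold and the quantum predictions come out.

There is a standard language for such models. Following Suppes and Gudder
\cite{suppes,gudder69}, one keeps ordinary probability theory but stops
requiring that the conjunction of two events be an event. Pitowsky
\cite{pitowsky} and Gudder \cite{gudder84} proposed local spin models with
non-standard probabilities, and Gudder suggested that the programme should
extend to more general systems. Tylec, Ku\'s and Krajczok \cite{tkk} proved
that for \emph{two} parties, with finitely many settings and outcomes,
every no-signalling behaviour has such a model.

For three or more parties this is false. Adding the probabilities of
exclusive events already gives non-trivial Bell inequalities, those of
Local Orthogonality (LO) \cite{gyni,upb,lo}. Quantum theory obeys these.
But they are only the first round of an iteration: one can negate an
exclusive disjunction, notice that the result excludes some other event,
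add again, and continue. Tylec and Ku\'s \cite{tk} considered the resulting
structure and suggested that it amounts to LO imposed on arbitrarily many
copies. To my knowledge, it has not been shown that quantum theory survives
the full iteration. Other constructions change the rules more deeply, by
allowing negative weights \cite{loubenets} or, recently and for the CHSH
scenario, by giving up points and additivity across contexts
\cite{catani}.

The main result here (Theorem~\ref{main}) is that quantum theory does
survive, for any number of parties, any state and all measurements at
once. So Norsen's thesis, in this precise form, is true of every Bell
inequality that quantum theory violates. Theorem~\ref{strict} shows that
the iteration really does yield more than LO. Theorems~\ref{eprthm} and
\ref{states} determine what the EPR argument adds. I begin with Bell's own
inequality, where the issue is easiest to see.

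\section{Bell}

There are $n$ parties. Party $i$ has a set $X_i$ of settings, and setting
$x$ has outcomes in a non-empty standard Borel space $O_{i,x}$. A
\emph{context} $c$ selects at most one setting for each party, and $O_c$ is
the product of the selected outcome spaces. A \emph{behaviour} $p$ gives a
probability measure $p_c$ on each $O_c$. These are required to agree when
parties are dropped, so behaviours are always no-signalling. The scenario
is \emph{finite} if all the $X_i$ and $O_{i,x}$ are finite.

By a \emph{local model} of $p$ we shall mean the following.
\begin{enumerate}
\item[(i)] A set $\Lambda$ with functions $A_{i,x}:\Lambda\to O_{i,x}$. Each
outcome is determined by $\lambda\in\Lambda$ and the nearby setting alone.
\item[(ii)] A \emph{Dynkin system} of subsets of $\Lambda$, called
\emph{events}: a family containing $\Lambda$ and closed under complements
and countable \emph{disjoint} unions. It must contain the \emph{observable
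events} $\{A_c\in T\}$, for Borel $T\subseteq O_c$.
\item[(iii)] A countably additive $\mu\geq0$ on the events, the same for all
settings, with $\mu(A_c\in T)=p_c(T)$.
\end{enumerate}
If $G\subseteq H$ are events, so is $H\setminus G$, and hence $\mu$ is
monotone. If the events are also closed under intersection, we have an
ordinary hidden-variable theory. That closure is what I take CFM to be.

Call two $\pm1$-valued variables $R,S$ \emph{jointly meaningful} if the four
sets $\{R=r,S=s\}$ are events. Suppose each pair among $R,S,T$ is jointly
meaningful. The events
\[
\{R=+,S=-\},\ \{S=+,T=-\},\ \{T=+,R=-\}
\]
are pairwise disjoint, and so are the three with all signs reversed. Adding
gives $\mu(R\ne S)+\mu(S\ne T)+\mu(T\ne R)\le2$, that is,
\begin{equation}
\av{RS}+\av{ST}+\av{RT}\ge-1 .
\label{tri}
\end{equation}
This is essentially Wigner's argument \cite{wigner}. No product of three or
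four variables has appeared.

Now let Alice and Bob have the same $N\ge3$ binary settings, with outcomes
$A_x,B_y$ and correlations $E(x,y)$. Suppose $E(x,x)=-1$ for all $x$. The EPR
argument lets Bob's result stand in for the one Alice would have obtained.
The principle it needs is that whatever implies an event of probability
zero has probability zero itself. So call a model \emph{complete} if every
subset of a null event is an event. In a complete model a finite union of
null events is null, as one sees by making the union disjoint. Also, a set
that differs from an event only inside a null event is an event of the same
probability.

The set $\{A_x=s,A_y=t\}$ differs from the observable event
$\{A_x=s,B_y=-t\}$ only inside the null event $\{A_y=B_y\}$. So in a complete
model $A_x$ and $A_y$ are jointly meaningful, and
$C(x,y):=-E(x,y)=\av{A_xA_y}$. Equation (\ref{tri}) gives
\begin{equation}
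\begin{gathered}
C(x,y)=C(y,x),\\
sC(x,y)+tC(y,z)+stC(x,z)\ge-1
\end{gathered}
\label{bell64}
\end{equation}
for distinct $x,y,z$ and $s,t=\pm1$. These are Bell's 1964 inequalities,
with all choices of sign.

Does anything further follow? Suppose (\ref{bell64}) holds. Take
$\Lambda=\{\pm1\}^N$ with coordinates $A_x$, and put $B_x=-A_x$. Let the events
be the sets whose indicators are polynomials of degree at most two. Define
$\mu(G)=L(1_G)$, where $L$ is linear, $L(1)=1$, $L(A_x)$ is the observed mean,
and $L(A_xA_y)=C(x,y)$. This is additive and reproduces $p$. It remains to
show that $L(h)\ge-1$ for every $\pm1$-valued $h$ of degree at most two.

The coefficients of such an $h$ are multiples of $1/2$
\cite[Ex.~1.11]{odonnell}, and their squares sum to one. So either $h$ is a
signed monomial, and we are done, or
\[
h=\tfrac12(\chi_1+\chi_2+\chi_3+\chi_4)
\]
for signed monomials $\chi_j$. In that case $h=\pm1$ forces
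$\chi_1\chi_2\chi_3\chi_4=-1$. Picture $A_xA_y$ as the edge $xy$, and $A_x$ as
the edge from $x$ to an extra vertex $0$. The four monomials then form a
triangle plus a constant, or a four-cycle.

For three signed edges of a triangle with product $+1$, the value of $L$ on
their sum is at least $-1$. This is (\ref{bell64}), or the positivity of $p$
if the triangle contains $0$. It settles the case of a triangle plus the
constant $-1$. With the constant $+1$, use $L(\chi_j)\ge-1$. For a four-cycle,
taken in order, put $\delta=\chi_1\chi_2$ and add the bounds for the triangles
$(\chi_1,\chi_2,\delta)$ and $(\chi_3,\chi_4,-\delta)$. Thus $\mu\ge0$.

If all these triangle bounds are strict, $L$ is a mixture, with positive
weights, of the uniform average and another functional obeying them. Then
only the empty event is null. We have proved:

\begin{theorem}\label{eprthm}
A perfectly anti-correlated behaviour with a complete local model obeys
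(\ref{bell64}). Conversely, if it obeys (\ref{bell64}), it has a local model
with $B_x=-A_x$ identically. This model is complete if the inequalities in
(\ref{bell64}) are strict and no joint outcome with $x\neq y$ has
probability zero.
\end{theorem}

For example, take five settings with unbiased outcomes and $C(x,y)=-1/4$ for
$x\ne y$. This is the Gram matrix of a regular simplex, so the behaviour is
quantum \cite{tsirelson}. It has a complete local model. It has no ordinary
one, since the odd integer $\sum_xA_x$ would have mean square zero.

\section{CHSH}

Without perfect correlations, the needed conjunction must be assumed. One
is enough. If $\{A_0=+,A_1=+\}$ is an event, taking differences shows that
$A_0$ and $A_1$ are jointly meaningful. Equation (\ref{tri}), with suitable
signs, gives
\begin{align*}
|E(0,0)+E(1,0)|&\le1+\av{A_0A_1},\\
|E(0,1)-E(1,1)|&\le1-\av{A_0A_1},
\end{align*}
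and the sum is the CHSH inequality.

We now show that, with no such assumption, nothing in conflict with
quantum theory can be derived. Let
\[
\Omega=\prod_{i,x}O_{i,x}
\]
be the set of all assignments of outcomes, with coordinates $A_{i,x}$. Let
$P_{i,x}$ be projection-valued measures on a Hilbert space, commuting for
different $i$, and let $P_c$ be their joint measure in context $c$. We shall
build a Dynkin system of \emph{sharp} subsets of $\Omega$, and assign a
projection to each. There are three stages.

\emph{First stage: finite scenarios.} Let $V$ be the linear span of the
indicators of observable events. Label the outcomes of a setting by
$\mathbb Z_m$, where $m$ may depend on the setting. Let $\Gamma_i$ be the free
product of these cyclic groups, one for each setting of party $i$, and let
$\Gamma=\Gamma_1\times\dots\times\Gamma_n$. In the group algebra
$\mathbb C[\Gamma]$, the generator for $(i,x)$ has spectral projections
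$e_{i,x,o}$. Their product over a context is written $e_{c,o}$.

Consider the elements of $\Gamma$ each of whose components is a power of a
single generator. Replacing each generator by the function
$\exp(2\pi\mathrm{i}A_{i,x}/m)$ maps them one-to-one onto a basis of $V$. This
basis is orthonormal for the uniform measure $\nu$ on $\Omega$. The inverse map
extends to a linear map $f\mapsto\hat f$ from $V$ into $\mathbb C[\Gamma]$. It
respects conjugation and sends the indicator of $\{A_c=o\}$ to $e_{c,o}$.

Let $\tau(a)$ be the coefficient of the identity in $a\in\mathbb C[\Gamma]$.
Then $\tau(ab)=\tau(ba)$, and $\tau(a^*a)=0$ only if $a=0$. By orthonormality,
\begin{equation}
\tau(\hat f^*\hat g)=\int\bar fg\,d\nu\qquad(f,g\in V).
\label{parseval}
\end{equation}

Call $G\subseteq\Omega$ \emph{sharp} if $1_G\in V$ and
$\hat G:=\widehat{1_G}$ is a projection. (I claim no novelty for this notion.
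Two-valued Bell functionals obeying a projection identity, and the
expansion in words used below, appear in \cite{facets}.) Observable events
are sharp, and so are complements of sharp sets. If $G$ and $H$ are sharp,
then
\begin{equation}
\tau\big((\hat G\hat H)^*\hat G\hat H\big)
=\tau(\hat G\hat H)=\nu(G\cap H).
\label{key}
\end{equation}
So \emph{disjoint sharp sets have orthogonal projections}, and their union
is sharp. This is the step that carries us through every round of the
iteration. The sharp sets form a Dynkin system.

\emph{Second stage: finitely many settings, arbitrary outcomes.} Now let
$V$ consist of the sums of bounded Borel functions, each depending on one
context. Fix a \emph{base value} in every $O_{i,x}$. Each $f\in V$ has a unique
expansion $f=\sum_cf_c$ in which $f_c$ is a function on $O_c$ that vanishes
whenever one of its arguments is a base value. Explicitly,
\begin{equation}
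f_c(o)=\sum_{d\subseteq c}(-1)^{|c|-|d|}f(o_d,\text{base values elsewhere}).
\label{anchor}
\end{equation}
Define the operator
\[
\pi(f)=\sum_c\int f_c\,dP_c .
\]
On functions of a single context, $\pi$ is the usual spectral integral. By
(\ref{anchor}) and dominated convergence, $V$ is closed under bounded
pointwise limits of sequences, and $\pi$ turns these into strong limits.

A \emph{grid} is a product of finite sets of outcomes, each containing its
base value. Call $G$ sharp if $1_G\in V$ and its restriction to every grid is
sharp. Only finitely many members of a disjoint family can meet a given
grid. So the sharp sets again form a Dynkin system containing the
observable events, and $G\mapsto\pi(1_G)$ is countably additive. We must show
that its values are projections.

Give each ordered pair of contexts $(c,d)$ a \emph{type} $t$, party by party.
If $c$ and $d$ select different settings $x,x'$ for party $i$, then $t_i$ is the
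ordered pair $(x,x')$. Otherwise $t_i$ is the setting selected by one or both,
or is empty. Call $t$ \emph{mixed} if it contains a pair. An unmixed type is
just a context. For a given type, write $u$ and $u'$ for the outcomes of the
first and second members of the pairs, and $w$ for the outcomes of the
unpaired settings.

Let $f=1_G$ and $g=1_H$, where $G$ and $H$ are sharp and either equal or
disjoint. On each grid, $\hat f\hat g=\widehat{fg}$ by the first stage. The
group algebra of $\Gamma_i$ has a basis of words in the $e_{i,x,o}$, with $o$ not
a base value and with adjacent letters belonging to different settings.
Comparing coefficients in the product of these bases gives
\begin{equation}
\sum_{(c,d)\text{ of type }t}\!\!f_c(u,w)\,g_d(u',w)=
\begin{cases}0,&t\text{ mixed},\\ (fg)_t(w),&\text{otherwise}.\end{cases}
\label{types}
\end{equation}
This holds for all $u,u',w$. Indeed, any such values lie in some grid, and
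both sides vanish if one of them is a base value.

For unmixed $t$, all the functions in (\ref{types}) belong to one context, so
the identity passes to the operators. For mixed $t$, we claim that
\begin{equation}
\sum_{(c,d)\text{ of type }t}\pi(f_c)\,\pi(g_d)=0 .
\label{mixed}
\end{equation}
Write (\ref{types}) as $\varphi(u,w)\cdot\psi(u',w)=0$, where $\varphi$ and $\psi$
are bounded Borel functions with values in some $\mathbb R^r$. Let $J$ and $J'$
denote spectral integration in the contexts of $(u,w)$ and $(u',w)$. They
agree on functions of $w$. Fix vectors $\xi,\eta$. Disintegrate the spectral
measure $\sigma$ of $(u,w)$ in the vector $\xi$, and set
\[
M(w)=\int\varphi(u,w)\varphi(u,w)^{\mathsf T}\,\sigma(du|w).
\]
Let $Q(w)$ be the orthogonal projection onto the range of this matrix. It
is a Borel function of $w$. We have $Q\varphi=\varphi$ $\sigma$-almost everywhere,
because $\mathrm{tr}\,(1-Q)M=0$. We have $Q\psi=0$ everywhere, because $M\psi=0$.
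Hence
\begin{align*}
\sum_j\av{J(\varphi_j)\xi,J'(\psi_j)\eta}
&=\sum_{j,k}\av{J(Q_{jk})J(\varphi_k)\xi,J'(\psi_j)\eta}\\
&=\sum_k\av{J(\varphi_k)\xi,J'((Q\psi)_k)\eta}=0 .
\end{align*}
This proves (\ref{mixed}). Summing over all types gives
$\pi(f)\pi(g)=\pi(fg)$. In particular the self-adjoint operator $\pi(1_G)$ is a
projection.

\emph{Third stage: arbitrary sets of settings.} Let $S=(S_1,\dots,S_n)$ be a
list of finite, possibly empty, subsets $S_i\subseteq X_i$. For
$G\subseteq\Omega$, let $G^S$ be the section obtained by fixing all coordinates
outside $S$ at their base values. Call $G$ sharp if every $G^S$ is sharp. This
is once more a Dynkin system containing the observable events.

Put $\Pi_S(G)=\pi(1_{G^S})$. By (\ref{anchor}), the components $f_c$ of
$1_{G^S}$ do not depend on $S$, so long as $S$ contains $c$. Sorting them by the
setting of party $i$ gives
\begin{equation}
\Pi_S(G)=\Pi_{S_i=\emptyset}(G)+\sum_{x\in S_i}D_x(G),
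\label{split}
\end{equation}
where $D_x=\Pi_{S_i=\{x\}}-\Pi_{S_i=\emptyset}$ and the other $S_j$ are held
fixed. Each $D_x(G)$ is self-adjoint, has norm at most one, and is countably
additive in $G$. Summing (\ref{mixed}) over the types with $t_i=(x,x')$ gives
\begin{equation}
D_x(G)D_{x'}(H)=0\qquad(x\ne x')
\label{orth}
\end{equation}
whenever $G$ and $H$ are equal or disjoint.

Fix a disjoint sequence of sharp sets $G_k$, and write
$G_K=\bigcup_{k\in K}G_k$. By additivity, (\ref{orth}) holds for any two of the
$G_K$. Take $i=1$, and let $R_x$ project onto the closed span of the ranges of
all the $D_x(G_K)$. The $R_x$ are mutually orthogonal, and
$D_x(G_K)=R_xD_x(G_K)R_x$. So for finite $Y\subseteq X_1$,
\[
\Big\|\sum_{x\in Y}D_x(G_K)\xi\Big\|^2\le\sum_{x\in Y}\|R_x\xi\|^2\le\|\xi\|^2 .
\]
It follows that $\Pi_S(G_K)\xi$ converges as $S_1$ increases to $X_1$,
\emph{uniformly in} $K$. The uniformity preserves countable additivity.
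Strong limits of bounded nets preserve products, so the limits are
projections, and (\ref{split}) and (\ref{orth}) persist for the other
parties.

Repeat for parties $2,\dots,n$, and call the result $\Pi(G)$. For an observable
event, $\Pi_S(A_c\in T)=P_c(T)$ as soon as $S$ contains $c$. Summing up, we have
our main result:

\begin{theorem}\label{main}
For any finite number of parties, with arbitrary sets of settings and
standard Borel outcomes, the sharp subsets of $\Omega$ form a Dynkin system
containing all observable events. For any projection-valued measures
$P_{i,x}$ that commute between parties, there is a countably additive,
projection-valued map $\Pi$ on this system with $\Pi(A_c\in T)=P_c(T)$. Hence,
for every density operator $\rho$,
\[
\mu(G)=\mathrm{tr}\,\rho\,\Pi(G)
\]
is a local model of the quantum predictions.
\end{theorem}

The space, the outcome functions and the events are the same for all states
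and all choices of the operators. General POVMs on a tensor product are
covered by Naimark dilation at each site. Allowing stochastic outcomes does
not weaken the conclusion, since a deterministic model is a special case.

\section{GYNI}

One might suspect that Theorem~\ref{main} only restates the fact that
quantum theory obeys LO. We now show that it says more.

In a finite scenario, call $\{A_c=o\}$ \emph{elementary} if $c$ selects a
setting for every party. LO requires that pairwise disjoint elementary
subsets of $\Omega$ have total probability at most one \cite{lo}. Every local
model obeys it. For $f\in V$, write $\av f$ for the value obtained from a
behaviour by linearity.

The basic example is ``guess your neighbour's input'' (GYNI), for three
parties with two binary settings each. The four events
\begin{gather*}
\{A_0=+,B_0=+,C_0=+\},\\
\{A_0=-,B_1=-,C_1=+\},\\
\{A_1=+,B_0=-,C_1=-\},\\
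\{A_1=-,B_1=+,C_0=-\}
\end{gather*}
are pairwise disjoint. Let $W(A_0,A_1,B_0,B_1,C_0,C_1)$ be the indicator of the
complement of their union. We use two facts from \cite{gyni}.
\begin{enumerate}
\item[(a)] The inequality $\av W\ge0$ is a facet of the ordinary local
polytope. Equivalently, a non-negative $f\in V$ that vanishes wherever $W$
does is a multiple of $W$.
\item[(b)] Some no-signalling behaviour has $\av W=-1/3$.
\end{enumerate}

Add three parties $A',B',C'$, each with three binary settings $0,1,2$. Let $W'$
be the same function of their settings $0$ and $1$, and put
\begin{gather*}
U=2W'-1,\qquad Z=A_2'B_2'C_2',\\
F=W(A_0U,\,A_1Z,\,B_0,B_1,C_0,C_1).
\end{gather*}
Since $W=W_*+A_0W_0+A_1W_1$, with three non-zero functions $W_*,W_0,W_1$ of the
$B$ and $C$ variables, we have
\begin{equation}
F=W_*+A_0UW_0+A_1ZW_1\in V .
\label{F}
\end{equation}

\emph{Every local model obeys $\av F\ge0$.} The four GYNI sets remain disjoint
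after the substitution. The two involving $A_1Z$ are observable. The other
two split into pieces of the forms $G\cap\{W'=0\}$ and $G\cap\{W'=1\}$, with $G$
observable for the unprimed parties. A piece of the first form is a disjoint
union of four observable events. A piece of the second form is $G$ minus such
a union. So $\{F=1\}$ is an event, and additivity makes its probability
$\av F$.

\emph{The inequality is a facet.} Let $f\in V$ be non-negative and vanish
wherever $F$ does. Once the primed variables are fixed, $F$ is just $W$ with
relabelled outcomes. By (a), $f=gF$ for some function $g$ of the primed
variables. Now $V$ is spanned by the monomials with at most one variable from
each party. By (\ref{F}), all of $g$, $gU$ and $gZ$ must lie in $V$. The conditions
on $g$ and $gZ$ force $g$ to involve only $A_2',B_2',C_2'$. But $U$ involves other
variables of all three primed parties, so $gU\in V$ forces $g$ to be constant.

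\emph{It does not follow from LO.} If it did, Farkas' lemma would express $F$
as a non-negative combination of indicators of two kinds: elementary events,
and complements of disjoint unions of elementary events. By the facet
property, $F$ would equal one of them. In the first case $\av F\ge0$ for every
no-signalling behaviour, and in the second $\av F\le1$ for every one.

Neither is true. Give the primed parties the behaviour in (b), with their
third outcomes always $+1$. Make the unprimed parties deterministic, with
$A_1=B_0=B_1=C_0=+1$. Then
\[
\av F=\tfrac12\big(1-A_0\av U\big),\qquad \av U=-\tfrac53 ,
\]
which is $4/3$ for $A_0=+1$ and $-1/3$ for $A_0=-1$. Therefore:

\begin{theorem}\label{strict}
There is a six-party no-signalling behaviour that satisfies every LO
inequality of its scenario and has no local model.
\end{theorem}

So $\av F\ge0$ is a tight Bell inequality, derivable without CFM and not
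implied by LO. By Theorem~\ref{main}, quantum theory obeys it.

\section{Discussion}

Three things may be asked of a theory, beyond the additivity of
probabilities:
\begin{enumerate}
\item local, determined outcomes;
\item completeness, the principle behind the EPR argument;
\item CFM.
\end{enumerate}
The first is always consistent with quantum theory. The first and third
together give all the Bell inequalities. What do the first two give?

A single impossible outcome is enough to produce a conflict. Suppose
$\mu(A_0=+,B_0=+)=0$ in a complete model. The events
\begin{gather*}
\{A_0=+,B_1=-\},\quad\{A_1=-,B_0=+\},\\
\{A_1=+,B_1=+\}
\end{gather*}
overlap only inside that null event, so their probabilities sum to at most
one. This is a case of the Clauser--Horne inequality \cite{ch}.

Take an entangled state $\sum_kc_k|kk\rangle$ with $c_0,c_1>0$. Let the $+$
outcomes of $A_0$ and $B_0$ be $1-|1\rangle\langle1|$ and $|1\rangle\langle1|$, so
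that they never occur together. Let the $+$ outcomes of $A_1$ and $B_1$ project
onto $\cos\theta|0\rangle+\sin\theta|1\rangle$ and
$\sin\theta|0\rangle+\cos\theta|1\rangle$. The three probabilities sum to
\[
1+\sin^2\theta\,\big[(c_0+c_1)^2\cos^2\theta-c_0^2-c_1^2\big],
\]
which exceeds one for small $\theta\ne0$.

For more parties we use the reduction of Popescu and Rohrlich \cite{pr}. If
a pure state is not a product, then projecting all but some two parties onto
suitable vectors leaves those two entangled. To see this, regard the state
as a multilinear form $\Psi(v_1,\dots,v_n)$. If every such projection had
Schmidt rank at most one, the mixed derivatives of $\log\Psi$ between different
parties would vanish near any point where $\Psi\ne0$. Then $\Psi$ would factorize
near that point and, being a polynomial, everywhere. Now intersect the three
events above with the observable event that the other parties obtain those
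vectors. The same contradiction follows.

Noise reverses the conclusion. In a finite scenario, mix a quantum behaviour
with uniformly random outcomes, of weight $\epsilon>0$. Then
$(1-\epsilon)\,\mathrm{tr}\,\rho\,\Pi+\epsilon\nu$ is a local model on the sharp sets.
Its only null event is empty, so it is complete. Since product states have
ordinary local models, we obtain:

\begin{theorem}\label{states}
A pure state of $n$ finite-dimensional systems has a complete local model for
every finite choice of projective measurements if and only if it is a product
state. Every quantum behaviour in a finite scenario acquires a complete local
model when any positive amount of white noise is added.
\end{theorem}

Null events return, however, if a finite experiment is repeated independently
infinitely often. Regard ``measure $x$ in every run'' as one setting, whose
outcome is a sequence. In each context the frequencies converge to $p_c$
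outside a null event. In a complete model these finitely many null events
cannot cover $\Lambda$. A point outside them assigns outcomes to all settings in
all runs, and any limit point of its empirical distributions is an ordinary
local model of $p$. This is in substance Eberhard's argument \cite{eberhard}.
It needs completeness, because Theorem~\ref{main} applies to sequence-valued
outcomes too. So the law of large numbers alone does not restore Bell's
theorem.

One might also object that real settings are chosen at random. With finitely
many contexts, chosen with probabilities $q(c)$, take the events to be the sets
of pairs $(\lambda,c)$ whose sections $G_c$ are all sharp. Give them probability
$\sum_cq(c)\mu(G_c)$. Every statement about the actual settings and outcomes is
then an event, and the settings are independent of every sharp property of
$\lambda$.

Finally, there is no conflict with Feintzeig's theorem against hidden variables
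on generalized probability spaces \cite{feintzeig}. That result rests on the
Kochen--Specker theorem and gives each projection a single event. Here values
belong to measurements, and two different measurements at one site may disagree
about a projection that they share.

\section{Confession}

These are results about what follows from what, and they depend on reading CFM
as closure under conjunction. Anyone who begins, as Bell did, with an ordinary
probability space on which all the response functions are measurable has
granted that closure already. For such a person CHSH needs no further premise,
just as Norsen suspected in his own closing section. What is proved here is
that this part of the starting point cannot be dropped.

Nor do I offer the models as explanations. In them the CHSH combination equals
$\pm2$ at every $\lambda$, yet its four terms have averages totalling $2\sqrt2$. The
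set on which it equals $+2$ simply has no probability. With infinitely many runs,
four null events can cover the whole space. Feintzeig and Fletcher \cite{ff} count
such covers against generalized probability, and Kellner \cite{kellner} raises a
related objection to Pitowsky's models. I think these are good reasons to accept
CFM or completeness.

Several questions remain open. Theorem~\ref{main} is proved for finitely many
parties, and I do not know whether countable additivity survives for infinitely
many. Theorem~\ref{strict} compares local models with LO on a single copy, so it
does not decide the many-copy equivalence suggested in \cite{tk}. And local models
cannot single out quantum theory. In a finite scenario the first stage of the proof
uses only positivity on squares of elements $\hat f$, so it also covers the
almost-quantum correlations \cite{almost}. Whether requiring local models for
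arbitrarily many copies of a behaviour enforces the bound $2\sqrt2$, I have not been
able to determine.

\end{document}
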